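# A short proof of the Scott–Du estimates for boundary-localized convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Du's theory of nonlocal problems with local boundary conditions rests on three estimates for a mollifier whose radius vanishes at the boundary. We prove these estimates in about a page, under weaker hypotheses. The existing proof first shows, by telescoping, that the nonlocal seminorm is stable under changes of horizon and kernel. We avoid that step by splitting a function into a Sobolev part and a remainder that is small in a weighted norm. The same splitting gives short proofs of the density, trace, compactness and variational theorems.

## 1. The theorem

### Statement

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $B$ be the open unit ball. Fix $1\le p<\infty$ and $0\le\beta<d+p$, and put $\alpha=d+p-\beta$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

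A *horizon* is a $\frac13$-Lipschitz function $h:\mathbb R^d\to[0,\infty)$ with $\{h>0\}=\Omega$. Its seminorm is
$$
[u]_h^p=c_0\int_\Omega\int_{|y-x|<h(x)}\frac{|u(y)-u(x)|^p}{|y-x|^\beta\,h(x)^\alpha}\,dy\,dx,
\qquad\text{where}\quad c_0\int_B\frac{|z_1|^p}{|z|^\beta}\,dz=1 .
$$
Let $\mathfrak W_h$ be the space of $u\in L^p(\Omega)$ with $\|u\|_h^p:=\|u\|_p^p+[u]_h^p<\infty$. For $\beta>d$, put $s=(\beta-d)/p$ and write
$$
|f|_{s,p}^p=\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^p}{|x-y|^\beta}\,dy\,dx .
$$
Given a second horizon $\eta$ and a probability density $\varphi$ on $B$, the *boundary-localized convolution* is
$$
Ku(x)=\int_B\varphi(z)\,u(x+\eta(x)z)\,dz .
$$

**Theorem 1.** *Let $h,\eta$ be horizons with $A^{-1}h\le\eta\le Ah$, and let $H=\max h$. The following hold for every $u\in\mathfrak W_h$.*

* **(a)** *$\|(u-Ku)/h\|_p\le C[u]_h$. In particular, $\|u-Ku\|_p\le CH[u]_h$.*
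* **(b)** *If $\varphi\in C_c^1(B)$, then $Ku\in W^{1,p}(\Omega)$ and $\|\nabla Ku\|_p\le C[u]_h$.*
* **(c)** *If $\beta>d$, then $|u-Ku|_{s,p}\le CH^{1-s}[u]_h$.*

*The constant $C$ depends only on $d,p,\beta,A$, and in (b) also on $\varphi$.*

This contains the main theorem of Scott and Du [SD, Theorem 1.1] at full strength. Their setting is
$$
h=\delta\,q(\operatorname{dist}(\cdot,\partial\Omega)),\qquad \eta=\delta\,q(\lambda),\qquad \varphi(z)=\psi(|z|),
$$
and their assumptions include the following:

* $q$ is nondecreasing and 1-Lipschitz, with $0<q(r)\le r$ and $q(2r)\le C_q\,q(r)$ for $r>0$;
* $\lambda$ is $\kappa_1$-Lipschitz and within a factor $\kappa_0$ of $\operatorname{dist}(\cdot,\partial\Omega)$;
* $\delta<\underline\delta_0=1/(3\max\{1,\kappa_1,A\})$, where $A=C_q\kappa_0^{\log_2C_q}$.

Doubling gives $q(\kappa_0r)\le Aq(r)$, so $A^{-1}h\le\eta\le Ah$. Both functions are $\frac13$-Lipschitz on $\Omega$ and at most $\frac13\operatorname{dist}(\cdot,\partial\Omega)$. Extended by zero, they are therefore horizons. The space $\mathfrak W_h$ is their $\mathfrak W^{\beta,p}[\delta;q](\Omega)$, with the same norm, and $H\le\delta q(\operatorname{diam}\Omega)$. Theorem 1 thus gives their three estimates:
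$$
\|u-Ku\|_p\le C\delta q(\operatorname{diam}\Omega)[u]_h,\qquad
|u-Ku|_{s,p}\le C\big(\delta q(\operatorname{diam}\Omega)\big)^{1-s}[u]_h,\qquad
\|Ku\|_{W^{1,p}}\le C\|u\|_h .
$$
As in [SD], only the last requires $\psi\in C^1$.

### Previous work

Variable-step mollifiers go back to Burenkov [B]; see also [HPR]. For $\beta=0$ and $q(r)=r$, trace theorems for $\mathfrak W_h$ were proved by Tian and Du [TD], Du, Mengesha and Tian [DMT], and Foss [F]. The general theory is due to Scott and Du [SD].

The difficulty in Theorem 1 is that $[u]_h$ only sees steps shorter than $h$, while $K$ takes steps as long as $Ah$. In [SD] this is handled by a horizon-invariance theorem (Theorem 2.1), proved by cutting each step into $n$ pieces as in [TD, DMT]. A kernel-equivalence theorem (Theorem 2.2) is derived from it, and all three estimates depend on these two results. The full proof runs through twelve numbered statements.

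The same telescoping argument is used in the later paper [DHMST], and the recent papers [CLQ, HST] build on the theory of [SD]. I know of no proof simpler than the original.

### What is new

We replace telescoping by a bound for each single displacement (Lemma 3). To prove it, we mollify $u$ at the seminorm's own scale $h$, where there is no mismatch. This writes $u=v+w$ with $\nabla v$ and $w/h$ in $L^p$. Neither condition is affected by multiplying the scale by a constant.

The proof uses no horizon-invariance theorem, no kernel-equivalence theorem and no estimate for the transposed kernel. It also shows that (c) does not need the second threshold $\bar\delta_0$ of [SD], and that (a) and (c) hold uniformly over all probability densities.

The splitting is modelled on the classical equivalence between moduli of smoothness and $K$-functionals [JS, DT]. The change of variables, the cancellation in Lemma 2 and the division into near and far pairs are standard and also occur in [SD]. They are proved here, and no result of [SD] is assumed.

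Section 2 is the complete proof of Theorem 1. Sections 3 and 4 derive the other principal results of [SD].

## 2. Proof of Theorem 1

For a horizon $\eta$ and $z\in B$, put
$$
\tau_z(x)=x+\eta(x)z,\qquad D_z^\eta u=\frac{u\circ\tau_z-u}{\eta}.
$$
The substitution $y=\tau_z(x)$ and the definition of $K$ give
$$
[u]_\eta^p=c_0\int_B\|D^\eta_zu\|_p^p\,\frac{dz}{|z|^\beta},
\qquad
\frac{Ku-u}{\eta}=\int_B\varphi(z)\,D_z^\eta u\,dz. \tag{1}
$$
Since $\eta$ is $\frac13$-Lipschitz,
$$
\tfrac23|x-y|\le|\tau_zx-\tau_zy|\le\tfrac43|x-y|,
\qquad
\tfrac23\eta\le\eta\circ\tau_z\le\tfrac43\eta. \tag{2}
$$
By the contraction principle, $\tau_z$ is a bijection of $\mathbb R^d$. It fixes every point outside $\Omega$, so it maps $\Omega$ onto $\Omega$. Its Jacobian is $1+z\cdot\nabla\eta\ge\frac23$ almost everywhere. Hence
$$
\int_\Omega f\circ\tau_z\le\tfrac32\int_\Omega f\qquad\text{for } f\ge0. \tag{3}
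$$

**Lemma 2.** *If $\varphi\in C^1_c(B)$ and $u\in L^p(\Omega)$, then $Ku$ is locally Lipschitz in $\Omega$, and*
$$
\|\nabla Ku\|_p\le C(d,\varphi)\int_B\|D^\eta_zu\|_p\,dz .
$$

*Proof.* The function $F(x,r)=r^{-d}\int_\Omega\varphi\big(\frac{y-x}r\big)u(y)\,dy$ is $C^1$ for $r>0$, and $Ku(x)=F(x,\eta(x))$. So $Ku$ is locally Lipschitz, and the chain rule gives, almost everywhere,
$$
\nabla Ku=-\int_B\Big(\nabla\varphi(z)+\operatorname{div}\big(z\varphi(z)\big)\,\nabla\eta\Big)\,\frac{u\circ\tau_z}{\eta}\,dz .
$$
The bracket is bounded and has integral zero in $z$. We may therefore replace $(u\circ\tau_z)/\eta$ by $D_z^\eta u$ and apply Minkowski's inequality. ∎

**Lemma 3.** *Let $h,\eta$ be horizons with $h\le A\eta$, where $A\ge1$. For every $u\in\mathfrak W_h$ and every $z\in B$,*
$$
\|D_z^\eta u\|_p\le C(d,p,\beta)\,A\,[u]_h .
$$

*Proof.* Let $S$ be the convolution built from the horizon $h$ and a fixed probability density in $C_c^1(B)$. Put $v=Su$ and $w=u-v$. Apply (1) and Lemma 2 to $S$, then use Hölder's inequality and $|z|^{-\beta}\ge1$:
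$$
\|\nabla v\|_p+\|w/h\|_p\le C\int_B\|D^h_\xi u\|_p\,d\xi\le C[u]_h. \tag{4}
$$
In particular $v=u-w\in W^{1,p}(\Omega)$.

Every $v\in W^{1,p}(\Omega)$ has a representative that is locally absolutely continuous on almost every line parallel to $z$. The segment from $x$ to $\tau_zx=x+\eta(x)z$ lies in $\Omega$. The fundamental theorem of calculus and (3) give
$$
D_z^\eta v=\int_0^1z\cdot(\nabla v)\circ\tau_{tz}\,dt\quad\text{a.e.},
\qquad
\|D^\eta_zv\|_p\le\tfrac32|z|\,\|\nabla v\|_p. \tag{5}
$$
For $w$ we use no cancellation. By (2), $|D^\eta_zw|\le\frac43|w/\eta|\circ\tau_z+|w/\eta|$. So by (3),
$$
\|D_z^\eta w\|_p\le3\|w/\eta\|_p\le3A\|w/h\|_p .
$$
Add the two bounds and use (4). ∎

**Proof of (a) and (b).** Insert Lemma 3 into the second identity in (1) and use $\eta\le Ah$. This gives (a). Insert Lemma 3 into Lemma 2. Since $Ku\in L^p$ by (a), this gives (b).

**Proof of (c).** We have $Ku-u=\int_B\varphi(z)(u\circ\tau_z-u)\,dz$ and $\alpha=(1-s)p$. By Minkowski's inequality it suffices to prove, uniformly in $z\in B$, that
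$$
|f|_{s,p}^p\le CH^\alpha[u]_h^p,\qquad\text{where } f=u\circ\tau-u,\quad \tau=\tau_z .
$$
By symmetry we may integrate only over pairs with $\eta(y)\le\eta(x)$, losing a factor 2. Put $\varepsilon=1/(2A)$.

*Far pairs:* $|x-y|\ge\varepsilon\eta(x)$. Then also $|x-y|\ge\varepsilon\eta(y)$. Use $|f(x)-f(y)|^p\le2^{p-1}(|f(x)|^p+|f(y)|^p)$. Since $\beta>d$, these pairs contribute at most
$$
2^p\int_\Omega|f(x)|^p\int_{|\xi|\ge\varepsilon\eta(x)}\frac{d\xi}{|\xi|^\beta}\,dx
=C\int_\Omega\eta^\alpha\,|D_z^\eta u|^p\le CH^\alpha[u]_h^p,
$$
by Lemma 3.

*Near pairs:* $|x-y|<\varepsilon\eta(x)$. Then $|x-y|<h(x)$, and by (2),
$$
|\tau x-\tau y|<\tfrac43\varepsilon\,\eta(x)\le2\varepsilon\,\eta(\tau x)\le h(\tau x).
$$
So both $(x,y)$ and $(\tau x,\tau y)$ already occur in $[u]_h$. Now use
$$
|f(x)-f(y)|\le|u(x)-u(y)|+|u(\tau x)-u(\tau y)|,\qquad
|x-y|^{-\beta}\le(\tfrac43)^\beta|\tau x-\tau y|^{-\beta},
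$$
and apply (3) in each variable. The near pairs contribute at most
$$
C\int_\Omega\int_{|y-x|<h(x)}\frac{|u(x)-u(y)|^p}{|x-y|^\beta}\,dy\,dx\le CH^\alpha[u]_h^p .
$$
This completes the proof of Theorem 1. ∎

## 3. Density, traces and Poincaré inequalities

From now on $\Omega$ is a bounded connected Lipschitz domain, $\varphi\in C^1_c(B)$, and $\Gamma\subset\partial\Omega$ has positive surface measure. We use the following classical facts [L, DPV].

* $C^\infty(\overline\Omega)$ is dense in $W^{1,p}(\Omega)$, and $W^{1,p}(\Omega)$ embeds compactly in $L^p(\Omega)$.
* For $p>1$, the trace $\operatorname{tr}:W^{1,p}(\Omega)\to W^{1-1/p,p}(\partial\Omega)$ is bounded, has kernel $W^{1,p}_0(\Omega)$, and is compact into $L^p(\partial\Omega)$. It equals restriction on functions continuous up to the boundary.
* For $v\in W^{1,p}(\Omega)$ we have $\|v\|_p\le C(\|\nabla v\|_p+|\int_\Omega v|)$ and, if $p>1$, $\|v\|_p\le C(\|\nabla v\|_p+\|\operatorname{tr}v\|_{L^p(\Gamma)})$.
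* For $0<s<1$, $W^{1,p}(\Omega)$ embeds in $W^{s,p}(\Omega)$. The latter embeds compactly in $L^m(\Omega)$ for *subcritical* $m$, meaning $1\le m<\infty$ and $1/m>1/p-s/d$.

Parts (ii) and (iii) below contain [SD, Theorems 1.2 and 1.3]. Part (i) is horizon invariance, which is now a consequence rather than an ingredient.

**Corollary 4.** *Let $h,\eta,K$ be as in Theorem 1, and let $u\in\mathfrak W_h$. The constants below depend only on $d,p,\beta,A,\Omega,\Gamma$.*

* **(i)** *$[u]_\eta\le C[u]_h$. Also $[v]_h\le C\|\nabla v\|_p$ for all $v\in W^{1,p}(\Omega)$.*
* **(ii)** *$C^\infty(\overline\Omega)$ is dense in $\mathfrak W_h$.*
* **(iii)** *If $p>1$, restriction to $\partial\Omega$ extends uniquely from $C^1(\overline\Omega)$ to a linear operator $T:\mathfrak W_h\to W^{1-1/p,p}(\partial\Omega)$ of norm at most $C$. Moreover $Tu=\operatorname{tr}Ku$, and $T=\operatorname{tr}$ on $W^{1,p}(\Omega)$.*
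* **(iv)** *$\|u\|_p\le C([u]_h+|\int_\Omega u|)$. If $p>1$, also $\|u\|_p\le C([u]_h+\|Tu\|_{L^p(\Gamma)})$.*
* **(v)** *If $\beta>d$, then $|u|_{s,p}\le C\|u\|_h$.*

*Proof.* Write $u=v+w$ with $v=Su$, as in (4).

(i) In formula (1) for $[u]_\eta^p$, the range $|z|<1/A$ involves only pairs with $|x-y|<h(x)$. It contributes at most $A^\alpha[u]_h^p$. Lemma 3 bounds the remaining range. The second claim follows from (1) and (5), since $\int_B|z|^{p-\beta}dz<\infty$.

(ii) By (i), smooth approximations of $v$ in $W^{1,p}$ also converge in $\mathfrak W_h$. It remains to approximate $w$, which lies in $\mathfrak W_h$ and satisfies $w/h\in L^p$.

Let $\chi_r=\min\{1,(2-h/r)_+\}$. This function is $\frac1{3r}$-Lipschitz and vanishes where $h\ge2r$. With $\tau_z$ built from $h$,
$$
D_z^h(\chi_rw)=(\chi_r\circ\tau_z)\,D^h_zw+w\,D_z^h\chi_r .
$$
By (2), both terms vanish where $h\ge3r$. Elsewhere $|D^h_z\chi_r|\le|z|/(3r)\le|z|/h$. Hence
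$$
|D_z^h(\chi_rw)|\le\mathbf 1_{\{h<3r\}}\big(|D^h_zw|+|z|\,|w|/h\big),
$$
and $\|\chi_rw\|_h\to0$ as $r\to0$, by dominated convergence.

Fix $r$ and extend $(1-\chi_r)w$ by zero. This function and its ordinary mollifications of radius less than $r$ vanish where $h\le r/2$. For any $f$ vanishing there, $\|f\|_h^p$ is comparable, with constants depending on $r$, to
$$
\|f\|_p^p+\int_{|\xi|<r/4}\|f(\cdot+\xi)-f\|_{L^p(\mathbb R^d)}^p\,\frac{d\xi}{|\xi|^\beta}.
$$
Indeed, if $|x-y|<r/4$ and $f(x)\ne f(y)$, then $r/4<h(x)\le H$. The pairs with $r/4\le|x-y|<h(x)$ contribute at most $C_r\|f\|_p^p$ to $[f]_h^p$.

Ordinary mollification commutes with translations, contracts $L^p$ and converges in $L^p$. By dominated convergence in $\xi$, it converges in the displayed norm.

(iii) Define $Tu=\operatorname{tr}Su$, which is bounded by (4). If $u\in C^1(\overline\Omega)$, then
$$
|Ku(x)-u(x)|\le\sup_{|y-x|<\eta(x)}|u(y)-u(x)|\to0\qquad\text{as }x\to\partial\Omega .
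$$
So $\operatorname{tr}Ku=u|_{\partial\Omega}$, and the same holds for $S$. All the claims follow by density.

(iv) Apply the classical inequalities to $v$, and use $\|w\|_p\le CH[u]_h$ and $\operatorname{tr}v=Tu$. Note that $H\le\operatorname{diam}\Omega$.

(v) Use $W^{1,p}\subset W^{s,p}$ for $v$, and Theorem 1(c) with $K=S$ for $w$. ∎

## 4. Compactness and variational problems

Let $p>1$. Fix mutually comparable Lipschitz functions $h_1,\eta_1,\bar\eta_1\ge0$ on $\mathbb R^d$ that are positive exactly on $\Omega$. In [SD] these are $q(\operatorname{dist}(\cdot,\partial\Omega))$, $q(\lambda)$ and $q(\bar\lambda)$. Consider those $\delta>0$ for which $\delta h_1$, $\delta\eta_1$ and $\delta\bar\eta_1$ are horizons.

Write $\mathfrak W_\delta$, $[\cdot]_\delta$ and $\|\cdot\|_\delta$ for the objects built from $\delta h_1$. Let $D_z$ and $\tau_z$ be built from $\delta\eta_1$, and $K_\delta$ from $\delta\bar\eta_1$. With $d\mu=\rho(|z|)|z|^{p-\beta}dz$, the energies of [SD] are
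$$
\mathcal E_\delta(u)=\int_B\int_\Omega\Phi\Big(\frac{|D_zu|}{|z|}\Big)dx\,d\mu(z),
\qquad
\mathcal E_0(u)=\int_B\int_\Omega\Phi\Big(\frac{|z\cdot\nabla u|}{|z|}\Big)dx\,d\mu(z).
$$
We assume that $\rho\ge0$ is bounded and measurable, and bounded away from zero on some $[0,r_0]$ with $0<r_0\le1$. We assume that $\Phi\ge0$ is convex and nondecreasing, with $c(t^p-1)\le\Phi(t)\le C(t^p+1)$.

Keeping only $|z|<r_0$ shows that $1+\mathcal E_\delta(u)$ controls $[u]^p_{r_0\delta\eta_1}$. By Corollary 4(i),
$$
[u]_\delta^p\le C\big(1+\mathcal E_\delta(u)\big),\qquad\text{with } C \text{ independent of }\delta. \tag{6}
$$

The next theorem contains [SD, Theorem 1.9]. It needs neither monotonicity of $\rho$ nor $q\in C^2$, both of which are assumed in the local-limit arguments of [SD]. Passing to weak limits of difference quotients is a known device for constant horizons [AMRT, Chapter 6]. Lemma 3 lets us use it for each fixed $z$.

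**Theorem 5.** *Let $\delta\to0$ along a sequence, and suppose $\sup\|u_\delta\|_\delta<\infty$. Then $(u_\delta)$ is precompact in $L^p(\Omega)$. If $u_\delta\to u$ in $L^p$, then $u\in W^{1,p}(\Omega)$, $K_\delta u_\delta\rightharpoonup u$ in $W^{1,p}(\Omega)$, and*
$$
\mathcal E_0(u)\le\liminf\mathcal E_\delta(u_\delta),\qquad \|\nabla u\|_p\le\liminf\,[u_\delta]_\delta .
$$
*Moreover, $\mathcal E_\delta(v)\to\mathcal E_0(v)$ for every $v\in W^{1,p}(\Omega)$.*

*Proof.* By Theorem 1, $K_\delta u_\delta$ is bounded in $W^{1,p}$ and $\|u_\delta-K_\delta u_\delta\|_p\le C\delta$. This gives precompactness, $u\in W^{1,p}$ and the weak convergence.

Fix $z\in B\setminus\{0\}$. By Lemma 3, $D_zu_\delta$ is bounded in $L^p$. Hence $u_\delta\circ\tau_z=u_\delta+\delta\eta_1D_zu_\delta\to u$ in $L^p$. For $\zeta\in C_c^\infty(\Omega)$, changing variables by $\tau_z$ in $\int\zeta u_\delta$ gives
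$$
\int_\Omega\eta_1\zeta\,D_zu_\delta
=\int_\Omega(u_\delta\circ\tau_z)\Big(\frac{\zeta-\zeta\circ\tau_z}{\delta}-(\zeta\circ\tau_z)\,z\cdot\nabla\eta_1\Big).
$$
The bracket tends to $-z\cdot\nabla(\eta_1\zeta)$ in $L^\infty$, so the integral tends to $\int_\Omega\eta_1\zeta\;z\cdot\nabla u$. The functions $\eta_1\zeta$ are dense in $L^{p'}$. Therefore
$$
D_zu_\delta\rightharpoonup z\cdot\nabla u\quad\text{in }L^p .
$$
The functional $f\mapsto\int_\Omega\Phi(|f|/|z|)$ is convex and continuous on $L^p$, hence weakly lower semicontinuous. Fatou's lemma in $z$ gives the first inequality. The second is the special case $\Phi(t)=t^p$, $\rho=c_0$, $\eta_1=h_1$.

Finally, let $v\in W^{1,p}$. The Jacobian of $\tau_{tz}$ is at least $1-\delta\operatorname{Lip}\eta_1$. So (5) and Jensen's inequality give
$$
\mathcal E_\delta(v)\le(1-\delta\operatorname{Lip}\eta_1)^{-1}\mathcal E_0(v).
$$
The lower bound, applied to the constant sequence $v$, completes the proof. ∎

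Now consider
$$
\mathcal F_\delta(u)=\mathcal E_\delta(u)+\int_{\partial\Omega}b\,|Tu|^p\,d\sigma+\mathcal G(K_\delta u)+\widetilde{\mathcal G}_\delta(u)+\mathcal G_*(u),
\qquad 0\le b\in L^\infty(\partial\Omega).
$$
Here $\mathcal G$ and $\widetilde{\mathcal G}_\delta$ are real-valued and weakly lower semicontinuous on $W^{1,p}(\Omega)$ and $\mathfrak W_\delta$, respectively. If $\beta\le d$, then $\mathcal G_*=0$. Otherwise $\mathcal G_*$ is continuous on $L^m(\Omega)$ for a subcritical $m$. Each of these three functionals is bounded below by $-C(1+\|\cdot\|^{\theta p})$ in the norm of its domain, where $0<\theta<1$.

Define $\mathcal A_\delta\subset\mathfrak W_\delta$ and $\mathcal A_0\subset W^{1,p}(\Omega)$ by one of the following conditions.

* **Dirichlet:** $Tu=\operatorname{tr}G$ on $\Gamma$, for a given $G\in W^{1,p}(\Omega)$.
* **Homogeneous Dirichlet:** $u$ lies in the closure of $C^1_c(\overline\Omega\setminus\Gamma)$. Here $\mathcal G$ and $\widetilde{\mathcal G}_\delta$ need only be defined on $\mathcal A_0$ and $\mathcal A_\delta$.
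* **Neumann:** $\int_\Omega u=0$.
* **Robin:** there is no constraint, but $b\ge b_0>0$ on $\Gamma$.

**Theorem 6.** *The functional $\mathcal F_\delta$ has a minimizer $u_\delta$ in $\mathcal A_\delta$.*

*Suppose also that $\mathcal G$ is weakly continuous, and that $\widetilde{\mathcal G}_\delta=\widetilde{\mathcal G}$ is a fixed continuous functional on $L^p(\Omega)$ satisfying the lower bound in that norm. Then any sequence of minimizers with $\delta\to0$ is precompact in $L^p(\Omega)$. Every limit point minimizes, over $\mathcal A_0$, the functional*
$$
\mathcal F_0(u)=\mathcal E_0(u)+\int_{\partial\Omega}b\,|\operatorname{tr}u|^p\,d\sigma+\mathcal G(u)+\widetilde{\mathcal G}(u)+\mathcal G_*(u).
$$

This gives [SD, Theorems 1.4–1.7 and 1.10–1.12]. We have made explicit four conditions that the proofs there use: $\rho$ is bounded below near $0$, $\Phi$ is nondecreasing (so the energy is convex), $b\ge0$, and the Dirichlet datum has a Sobolev extension. None of them concerns Theorems 1.1–1.3 or 1.9 of [SD].

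*Proof.* The classes are nonempty, closed and convex, and $\mathcal A_0\subset\mathcal A_\delta$ by Corollary 4(i) and (iii). Except in the Neumann case, Corollary 4(iii) also gives $K_\delta\mathcal A_\delta\subset\mathcal A_0$. In the homogeneous case, note that $K_\delta u-u\in W_0^{1,p}(\Omega)\subset\mathcal A_0$ for $u\in C_c^1(\overline\Omega\setminus\Gamma)$, and pass to the closure.

By (6) and Corollary 4(iv), the first two terms of $\mathcal F_\delta$ sum to at least $c\|u\|_\delta^p-C$ on $\mathcal A_\delta$. By Theorem 1 and Corollary 4(v), the others sum to at least $-C(1+\|u\|_\delta^{\theta p})$. Thus
$$
\mathcal F_\delta(u)\ge c\|u\|_\delta^p-C\qquad\text{on }\mathcal A_\delta. \tag{7}
$$
The space $\mathfrak W_\delta$ is reflexive, being isometric to a closed subspace of a product of two $L^p$ spaces. The first two terms of $\mathcal F_\delta$ are convex and continuous, $K_\delta$ is bounded and linear, and $\mathfrak W_\delta$ embeds compactly in $L^m$ when $\beta>d$. So $\mathcal F_\delta$ is sequentially weakly lower semicontinuous, and the direct method gives a minimizer.

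Under the additional hypotheses, (7) is uniform in $\delta$. Consider any sequence with $\sup\|u_\delta\|_\delta<\infty$ and $u_\delta\to u$ in $L^p$. Theorem 5 gives $K_\delta u_\delta\rightharpoonup u$ in $W^{1,p}$, and hence $Tu_\delta=\operatorname{tr}K_\delta u_\delta\to\operatorname{tr}u$ in $L^p(\partial\Omega)$. If $\beta>d$, Corollary 4(v) gives $u_\delta\to u$ in $L^m$. So along any such admissible sequence, every term of $\mathcal F_\delta$ other than $\mathcal E_\delta$ converges to its local counterpart.

In particular, $\mathcal F_\delta(v)\to\mathcal F_0(v)$ for each $v\in\mathcal A_0$. By (7), minimizers have bounded norms, so they are precompact in $L^p$. Any limit point $u$ lies in $\mathcal A_0$: use the weak convergence of $K_\delta u_\delta$ or, in the Neumann case, the convergence of the means. Along the corresponding subsequence, for every $v\in\mathcal A_0$,
$$
\mathcal F_0(u)\le\liminf\mathcal F_\delta(u_\delta)\le\lim\mathcal F_\delta(v)=\mathcal F_0(v).\qquad∎
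$$
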